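\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}

\title{Homological Product Codes of Optimal Distance\\ via Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homological product of $t$ quantum codes of length $n$ has length $N=n^t$ and stabilizer weight at most $tn$. Its distance is at most the product of the distances of the factors. Golowich and Guruswami came within a constant factor of this bound using product-expanding codes, which for $t\geq3$ were random codes over an alphabet of size $2^{\Theta(N)}$.

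We show that explicit quantum Reed-Solomon codes attain the bound \emph{exactly}, for every $t$, and we decode their product up to half its distance in polynomial time. The alphabet has size $O(n)$ when the factors have rate above $1/3$, and size $\poly(n)$ for all other constant rates. The proof does not use product-expansion. We make the logical spaces of the factors into finite fields of pairwise coprime degrees, and bound the weight of a logical operator by the rank of a linear map.

With algebraic geometry codes, the same argument comes arbitrarily close to the optimal relative distance over constant alphabets, and gives binary products of distance $(40^{-t}-o(1))N$. Letting $t$ grow, we obtain explicit binary quantum LDPC codes of dimension and distance $N/2^{O(\sqrt{\log N})}$, without subsystem codes or a locally testable seed.
\end{abstract}

\section{Introduction}

The distance of a classical tensor code is the product of the distances of its factors. The quantum counterpart of the tensor code is the homological product, which builds a long code with light stabilizers out of short codes with arbitrary stabilizers. Length and dimension are again multiplicative, but for the distance one only has the inequality $D\leq d_1\cdots d_t$. This inequality can be very far from tight (see Remark~\ref{rem:coprime}), because adding stabilizers may cancel most of a logical operator.

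Bravyi and Hastings~\cite{BH14} proved that the product of two random codes has linear distance, and conjectured that products of more codes do too. Golowich and Guruswami~\cite{GG24} bounded the distance of a product in terms of the \emph{product-expansion} of the underlying classical codes. Their first main theorem gives $[[N,\Theta(N),\Theta(N)]]$ codes of stabilizer weight $O(N^{1/t})$ for every constant $t$. For $t=2$ the factors may be random or Reed-Solomon codes. For $t\geq3$ they are random codes over a field of size $2^{(n+3)^t}$, and the proof relies on a theorem of Kalachev and Panteleev~\cite{KP25}. The second main theorem of~\cite{GG24} iterates products with a constant-sized quantum locally testable code (qLTC). It yields subsystem LDPC codes of dimension and distance $N^{1-\epsilon}$.

Several works have since pursued this direction. In~\cite{GG25}, subsystem products of two Reed-Solomon codes are decoded from a linear number of errors. Breuckmann, Golowich and Vazirani~\cite{BGV26} obtain distance $N^{1-o(1)}$ for subsystem products of a growing number of Reed-Solomon codes. Product-expansion has been established for random codes over exponentially large prime fields~\cite{CRS26}, and for triples of algebraic geometry codes over a fixed field~\cite{DH26}, although not for the mixed triples that a quantum product requires. Product-expansion of Reed-Solomon codes also plays a central role in the recent work on good qLTCs~\cite{GJ26,BLN26,CHLT26}. The known estimates on product-expansion determine the distance of a product only up to a factor depending on $t$ and the rates. An exact formula for tensor products of chain complexes is known when one factor has just two terms~\cite{ZP20}, which does not cover products of two quantum codes.

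In this paper, we construct products that lose no distance at all. To our knowledge, this was not known for factors of linear dimension and distance, even for $t=2$. Our results concern what homological products can achieve. They do not improve on the asymptotic parameters of good LDPC codes from lifted products~\cite{PK22} or of the good qLTCs above.

\subsection{Results on Products of Optimal Distance}

Our main result determines the best possible distance of a homological product, and attains it explicitly.

\begin{theorem}[Informal statement of Theorem~\ref{thm:RS} and Corollary~\ref{cor:rates}]
\label{thm:introRS}
Let $t\geq1$ be arbitrary. Let $k_1,\dots,k_t$ be pairwise coprime, let $n_i/3<k_i<n_i$ with $n_i-k_i$ even, and let $q\geq\max_in_i$ be a power of $2$. There are explicit $[[n_i,k_i,d_i=(n_i-k_i)/2+1]]_q$ quantum Reed-Solomon codes whose homological product has parameters
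\[
\Bigl[\Bigl[\,\prod_in_i,\ \prod_ik_i,\ \prod_id_i\,\Bigr]\Bigr]_q
\]
and stabilizer weight at most $\sum_in_i$. No homological product of codes with these lengths and dimensions has larger distance. The product can be decoded up to half its distance in polynomial time.

For constant $t$, the same conclusions hold at all constant rates over fields of polynomial size.
\end{theorem}

Compared with \cite[Theorem~1.1]{GG24}, the distance becomes optimal and $t$ may grow. For $t\geq3$, the construction also becomes explicit and efficiently decodable, and the alphabet shrinks from $2^{\Theta(N)}$ to $O(N^{1/t})$. As a small example, a $[[4,2,2]]$, a $[[7,3,3]]$ and a $[[13,5,5]]$ code multiply to a $[[364,30,30]]_{16}$ code.

\subsection{Results on Constant Alphabets and LDPC Codes}

If the factors have rates $R_1,\dots,R_t$, then the optimal relative distance is $\prod_i(1-R_i)/2+o(1)$. It can be approached over a fixed field.

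\begin{theorem}[Informal statement of Theorem~\ref{thm:AG} and Corollary~\ref{cor:binary}]
\label{thm:introAG}
For all $t$, all $R_1,\dots,R_t\in(0,1)$ and all $\epsilon>0$, there is a fixed field over which infinitely many $t$-fold homological products have rate at least $\prod_iR_i$, relative distance at least $\prod_i(1-R_i)/2-\epsilon$, and stabilizer weight at most $tN^{1/t}$.

For every $t$, there are also infinitely many $t$-fold products of binary codes with rate at least $3^{-t}$, relative distance at least $40^{-t}-o(1)$, and stabilizer weight at most $tN^{1/t}$.
\end{theorem}

Since Theorem~\ref{thm:introRS} has no hidden dependence on $t$, we may also use many factors.

\begin{theorem}[Informal statement of Theorem~\ref{thm:LDPC}]
\label{thm:introLDPC}
There are explicit binary CSS codes with stabilizer weight at most $6$ whose dimension and distance are at least $N/2^{O(\sqrt{\log N})}$. Each is obtained from one homological product of Reed-Solomon codes, followed by one round of weight reduction.
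\end{theorem}

This improves the $N^{1-\epsilon}$ of \cite[Theorem~1.2]{GG24} and removes both the subsystem structure and the qLTC seed. The conclusion of that paper proposes finding such an explicit construction from higher-order products of Reed-Solomon codes.

\section{Technical Overview}
\label{sec:overview}

In this section, we prove the distance bound of Theorem~\ref{thm:introRS}, and then explain how the argument extends. The standard facts we use are collected in Section~\ref{sec:prelim}.

\subsection{The Reed-Solomon Case}

Write $n_i=k_i+2r_i$, so that $r_i<k_i$, and choose $\theta_i$ of degree $k_i$ over $\bF_q$. The $X$-type logical operators of the $i$th factor are the evaluations at $n_i$ points of $\bF_q$ of polynomials $h$ with $\deg h<r_i+k_i$. The logical class of $h$ is $h(\theta_i)\in\bF_{q^{k_i}}$, so the stabilizers are the polynomials vanishing at $\theta_i$.

By the K\"unneth formula, every $X$-type logical class of the product is represented by a polynomial $h(Y_1,\dots,Y_t)$ of degree less than $r_i+k_i$ in each $Y_i$. The classes form the space $\bigotimes_i\bF_{q^{k_i}}$. Because the $k_i$ are pairwise coprime, this space is the \emph{field} $E=\bF_{q^{k_1\cdots k_t}}$, and the class of $h$ is its value at $\theta=(\theta_1,\dots,\theta_t)$.

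\begin{proof}[Proof of the distance bound in Theorem~\ref{thm:introRS}]
Let $c$ be a nontrivial $Z$-type logical operator of the product. It induces a nonzero linear functional on $E$. Hence there is a nonzero $\beta\in E$ such that every $h$ as above satisfies
\begin{equation}
\label{eq:overview}
\sum_\alpha c_\alpha h(\alpha)=\Tr_{E/\bF_q}(\beta h(\theta)),
\end{equation}
where $\alpha$ ranges over the evaluation grid.

Suppose that $|c|<\prod_i(r_i+1)$. By counting coefficients, there is a nonzero polynomial $f$ over $\bF_q$, of degree at most $r_i$ in each $Y_i$, that vanishes on the support of $c$. The monomials $\prod_i\theta_i^{a_i}$ with $0\leq a_i<k_i$ form a basis of $E$, and $r_i<k_i$. Therefore $f(\theta)\neq0$.

Now take $h=ff'$, where $f'$ is any polynomial of degree less than $k_i$ in each $Y_i$. The left side of~\eqref{eq:overview} is zero. But $\beta f(\theta)f'(\theta)$ ranges over all of $E$ as $f'$ varies, so the right side is not always zero. This is a contradiction.

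The dual pair of codes has the same form up to rescaling coordinates (Lemma~\ref{lem:RS}), so the same bound holds for $X$-type operators.
\end{proof}

\subsection{From Hamming Weight to Rank}

The proof above can be read as a rank bound. Any vector $c$ defines the bilinear form $(f,f')\mapsto\sum_\alpha c_\alpha f(\alpha)f'(\alpha)$, whose rank is at most $|c|$. If $c$ is a nontrivial logical operator, this form comes from multiplication by a nonzero element of a field, so it has full rank. Stabilizers do not affect the form, so we never need to analyze how they cancel against $c$. Decoding amounts to removing a low-rank perturbation from the form, which is the decoding problem for a one-dimensional Gabidulin code.

The ingredients have classical precedents. Bounding weight by the rank of such a form is the AB method of van Lint and Wilson~\cite{vLW86}, and underlies error-correcting pairs~\cite{Pel92}. Evaluation at a point of high degree appears in the multiplication algorithm of~\cite{CC88} and in the secret sharing schemes of~\cite{CCHC08}. Our rank decoder is the Welch-Berlekamp algorithm of Loidreau~\cite{Loi06} for Gabidulin codes~\cite{Gab85}. The new step is to use logical fields of coprime degrees, so that the rank bound applies to every logical class of the product.

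\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Finite Fields}

We write $[n]=\{1,\dots,n\}$. For vectors $a,b$, we write $|a|$ for the Hamming weight, $a\cdot b$ for the dot product, and $a*b$ for the coordinatewise product. All fields are finite, have characteristic $2$, and lie in one fixed algebraic closure. An element of degree $m$ over $\bF_q$ has degree $m/\gcd(m,b)$ over $\bF_{q^b}$.

\begin{lemma}[Well known]
\label{lem:coprime}
If $E_1,\dots,E_t$ are extensions of $F$ of pairwise coprime degrees, then multiplication is an isomorphism from $E_1\otimes_F\cdots\otimes_FE_t$ onto the compositum $E_1\cdots E_t$.
\end{lemma}

Indeed, the map is onto, and the degree of the compositum is the least common multiple of the degrees.

\subsection{Quantum Codes and Homological Products}

A \textbf{CSS code} over $F$ is a pair $Q=(Q_X,Q_Z)$ of subspaces of $F^n$ with $Q_X^\perp\subseteq Q_Z$. Its dimension is $k=\dim(Q_Z/Q_X^\perp)$, which we assume to be positive. Its distance is the least weight of a vector in $(Q_Z\setminus Q_X^\perp)\cup(Q_X\setminus Q_Z^\perp)$. The dot product is a perfect pairing between $Q_Z/Q_X^\perp$ and $Q_X/Q_Z^\perp$.

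As in~\cite{BH14,GG24}, we work with \textbf{single-sector complexes}, meaning linear maps $\partial:F^n\to F^n$ with $\partial^2=0$. The associated code has
\[
Q_Z=\ker\partial,\qquad Q_X^\perp=\im\partial,\qquad Q_X=\ker\partial^\top,\qquad Q_Z^\perp=\im\partial^\top.
\]
Elements of $Q_Z$ are \textbf{cycles}, and elements of $Q_X^\perp$ are \textbf{boundaries}. The \textbf{locality}, or stabilizer weight, is the largest weight of a row or column of $\partial$. A \textbf{decoder for $\tau$ errors} takes $\partial e$, where $|e|\leq\tau$, and returns an element of $e+\im\partial$, and does the same for $\partial^\top$.

The code of a single-sector complex is \textbf{balanced}, meaning that $\dim Q_X=\dim Q_Z=r+k$ where $n=k+2r$. Conversely, a balanced code with full-rank parity-check matrices $H_X,H_Z$ is the code of $\partial=H_X^\top H_Z$.

\begin{definition}
Let $Q^1,\dots,Q^t$ be balanced codes over $F$, with lengths $n_i$ and complexes $\partial_i$. Their \textbf{homological product} is the code of the complex
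\[
\partial=\sum_{i\in[t]}I\otimes\cdots\otimes I\otimes\partial_i\otimes I\otimes\cdots\otimes I
\]
on $F^{n_1}\otimes\cdots\otimes F^{n_t}$. It has length $N=\prod_in_i$ and locality at most $\sum_in_i$.
\end{definition}

\begin{proposition}[K\"unneth formula; see~\cite{BH14}]
\label{prop:kunneth}
If $Q$ is the homological product of $Q^1,\dots,Q^t$, then the inclusions $\bigotimes_iQ_Z^i\subseteq Q_Z$ and $\bigotimes_iQ_X^i\subseteq Q_X$ induce isomorphisms
\[
\bigotimes_i\bigl(Q_Z^i/{Q_X^i}^\perp\bigr)\cong Q_Z/Q_X^\perp,\qquad
\bigotimes_i\bigl(Q_X^i/{Q_Z^i}^\perp\bigr)\cong Q_X/Q_Z^\perp.
\]
In particular, $Q$ has dimension $K=\prod_ik_i$.
\end{proposition}

\begin{lemma}
\label{lem:upper}
Every homological product of balanced codes of dimensions $k_i$ and lengths $k_i+2r_i$ has distance at most $\prod_i(r_i+1)$.
\end{lemma}
\begin{proof}
The space $Q_Z^i$ has codimension $r_i$, so the rows of a systematic generator matrix for it have weight at most $r_i+1$. Some row $c_i$ lies outside ${Q_X^i}^\perp$. By Proposition~\ref{prop:kunneth}, $\bigotimes_ic_i$ is a cycle that is not a boundary.
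\end{proof}

\section{Homological Products of Framed Codes}
\label{sec:framed}

In this section, we isolate the property used in Section~\ref{sec:overview}. Fix fields $\bF_q\subseteq F$, where $F$ is the alphabet of our codes. For factors of rate above $1/3$ we will take $F=\bF_q$. A larger $F$ is only needed at lower rates.

\begin{definition}
\label{def:frame}
Let $E$ be an extension of $F$, and let $U\subseteq E$ be an $\bF_q$-subspace. An \textbf{$(E,U)$-frame} for $F$-linear codes $C'\subseteq C\subseteq F^n$ consists of
\begin{itemize}
\item an $F$-linear surjection $\pi:C\to E$ with kernel $C'$,
\item an $\bF_q$-linear map $u:U\to\bF_q^n$, and
\item an $F$-linear map $v:E\to F^n$,
\end{itemize}
such that for all $x\in U$ and $y\in E$,
\[
u(x)*v(y)\in C\qquad\text{and}\qquad\pi(u(x)*v(y))=xy.
\]
A balanced CSS code $Q$ is \textbf{$(E,U)$-framed} if both $Q_Z^\perp\subseteq Q_X$ and $Q_X^\perp\subseteq Q_Z$ have $(E,U)$-frames. Its dimension is then $[E:F]$.
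\end{definition}

All of our results follow from the next theorem, which holds for every choice of complexes $\partial_i$ for the factors.

\begin{theorem}
\label{thm:main}
For $i\in[t]$, let $Q^i$ be an $(E_i,U_i)$-framed code over $F$. Assume that
\begin{enumerate}
\item[(a)] the degrees $k_i=[E_i:F]$ are pairwise coprime, and
\item[(b)] $U_i\subseteq\bF_{q^{m_i}}$ for pairwise coprime integers $m_i$.
\end{enumerate}
Then the homological product of $Q^1,\dots,Q^t$ has distance at least
\[
\Delta=\prod_{i\in[t]}\dim_{\bF_q}U_i.
\]
Given the frames, it has a deterministic decoder for $\lfloor(\Delta-1)/2\rfloor$ errors that runs in time $\poly(N,\log|F|)$.
\end{theorem}

When $F=\bF_q$, condition (b) follows from (a). We apply the theorem to Reed-Solomon codes first, and prove it in Section~\ref{sec:proof}.

\subsection{Products of Reed-Solomon Codes}

\begin{lemma}
\label{lem:RS}
Let $n=k+2r\leq q$ with $k,r\geq1$. Let $\theta$ have degree $k$ over $F$ and degree $m>r$ over $\bF_q$. Then there is an $(F(\theta),U)$-framed code of length $n$ over $F$, with $U\subseteq\bF_{q^m}$ and $\dim_{\bF_q}U=r+1$, in which $Q_X$ and $Q_Z$ are generalized Reed-Solomon codes.
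\end{lemma}
\begin{proof}
Fix distinct $\alpha_1,\dots,\alpha_n\in\bF_q$, and write $\ev(h)=(h(\alpha_j))_{j\in[n]}$. Let $p$ be the minimal polynomial of $\theta$ over $F$. Since $m\geq2$, we have $\theta\notin\bF_q$, so $p(\alpha_j)\neq0$ for all $j$. Define $\gamma,\eta\in F^n$ by $\gamma_j=\prod_{l\neq j}(\alpha_j-\alpha_l)^{-1}$ and $\eta_j=\gamma_j/p(\alpha_j)$. Set
\begin{align*}
C&=\{\ev(h):h\in F[Y],\ \deg h<r+k\},\\
C'&=\{\ev(ph):h\in F[Y],\ \deg h<r\}.
\end{align*}
By Lagrange interpolation, $\gamma\cdot\ev(h)=0$ whenever $\deg h\leq n-2$. Hence $\eta*C$ is orthogonal to $C'$, and $\eta*C'$ is orthogonal to $C$. Since $\dim C+\dim C'=n$, the balanced code
\[
Q_X=C,\qquad Q_Z=\eta*C
\]
has $Q_Z^\perp=C'$ and $Q_X^\perp=\eta*C'$.

Let $U=\{f(\theta):f\in\bF_q[Y],\ \deg f\leq r\}$, which has dimension $r+1$ because $m>r$. Define
\begin{align*}
\pi(\ev(h))&=h(\theta)&&\text{for }h\in F[Y],\ \deg h<r+k,\\
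u(f(\theta))&=\ev(f)&&\text{for }f\in\bF_q[Y],\ \deg f\leq r,\\
v(f'(\theta))&=\ev(f')&&\text{for }f'\in F[Y],\ \deg f'<k.
\end{align*}
The map $\pi$ is onto $F(\theta)$ with kernel $C'$, and $\deg(ff')<r+k$. So these maps form a frame for $C'\subseteq C$. Replacing $v$ by $\eta*v$ and $\pi$ by $z\mapsto\pi(\eta^{-1}*z)$ gives a frame for $\eta*C'\subseteq\eta*C$.
\end{proof}

\begin{theorem}
\label{thm:RS}
For $i\in[t]$, let $n_i=k_i+2r_i$ with $k_i,r_i\geq1$, and let $q\geq\max_in_i$ be a power of $2$. Let $b_1,\dots,b_t$ be positive integers such that the numbers $m_i=b_ik_i$ are pairwise coprime and $m_i>r_i$. Put $b=\prod_ib_i$. Then there are $[[n_i,k_i,r_i+1]]$ quantum Reed-Solomon codes over $F=\bF_{q^b}$ whose homological product has length $N=\prod_in_i$, dimension $\prod_ik_i$, locality at most $\sum_in_i$, and distance exactly
\[
D=\prod_{i\in[t]}(r_i+1).
\]
The product can be constructed, and decoded from $\lfloor(D-1)/2\rfloor$ errors, in deterministic time $\poly(N,\log|F|)$.
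\end{theorem}
\begin{proof}
Let $\theta_i$ have degree $m_i$ over $\bF_q$. Since $m_i$ is coprime to $b_j$ for $j\neq i$, we have $\gcd(m_i,b)=b_i$. So $\theta_i$ has degree $k_i$ over $F$. The codes given by Lemma~\ref{lem:RS} therefore satisfy (a) and (b), and Theorem~\ref{thm:main} gives the lower bound on the distance and the decoder. Lemma~\ref{lem:upper} gives the matching upper bound. The case $t=1$ gives the distance of each factor.

To construct the codes and frames, find an irreducible polynomial of degree $m_i$ over $\bF_q$ by Shoup's algorithm~\cite{Sho90}, and find an irreducible factor of it over $F$ by Berlekamp's algorithm. Both run in deterministic polynomial time in characteristic $2$. The remaining steps are linear algebra.
\end{proof}

Taking all $b_i=1$ gives the first part of Theorem~\ref{thm:introRS}. The next corollary gives the second.

\begin{corollary}
\label{cor:rates}
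Fix $t$ and $R_1,\dots,R_t\in(0,1)$. There is a constant $b$, equal to $1$ if all $R_i\geq1/3$, such that the following holds for all large odd $n$. The conclusions of Theorem~\ref{thm:RS} hold over a field of size at most $(2n)^b$, with $n_i=n$ and $R_in<k_i\leq(R_i+o(1))n$. In particular, $D=(\prod_i(1-R_i)/2-o(1))N$.
\end{corollary}
\begin{proof}
Set $b_i=1$ if $R_i\geq1/3$. For the other indices, let the $b_i$ be fixed distinct primes with $b_i>1/R_i$. By the prime number theorem, we can choose distinct primes $k_i$ in the stated ranges. For large $n$, they are odd and exceed every $b_j$. Thus $r_i=(n-k_i)/2$ is a positive integer, and the $m_i=b_ik_i$ are pairwise coprime. If $b_i=1$, then $k_i>n/3>r_i$, and otherwise $m_i>n>r_i$. Apply Theorem~\ref{thm:RS} with $n\leq q<2n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $Q$ be the product code, with complex $\partial$. The hypotheses are symmetric in $X$ and $Z$, so it suffices to treat cycles and to decode $\partial$. Let $(\pi_i,u_i,v_i)$ be the frame for ${Q_Z^i}^\perp\subseteq Q_X^i$.

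By (a) and Lemma~\ref{lem:coprime}, multiplication identifies the tensor product of the $E_i$ over $F$ with the field $E=E_1\cdots E_t$. By (b) and Lemma~\ref{lem:coprime} applied over $\bF_q$, it identifies the tensor product of the $U_i$ over $\bF_q$ with an $\bF_q$-subspace $U\subseteq E$ of dimension $\Delta$. Tensoring the frames therefore gives maps
\[
\pi:\bigotimes_iQ_X^i\to E,\qquad u:U\to\bF_q^N,\qquad v:E\to F^N.
\]
For all $x\in U$ and $y\in E$, they satisfy
\begin{equation}
\label{eq:prodframe}
u(x)*v(y)\in\bigotimes_iQ_X^i\qquad\text{and}\qquad\pi(u(x)*v(y))=xy.
\end{equation}
Indeed, if $x=\prod_ix_i$ and $y=\prod_iy_i$, then $u(x)*v(y)=\bigotimes_i(u_i(x_i)*v_i(y_i))$. The general case follows by additivity in $x$ and in $y$.

Write $\Tr=\Tr_{E/F}$. Every $F$-linear functional on $E$ has the form $y\mapsto\Tr(wy)$ for a unique $w\in E$. By Proposition~\ref{prop:kunneth}, $\pi$ identifies $Q_X/Q_Z^\perp$ with $E$, and $Q_Z/Q_X^\perp$ is the dual of this space. Hence there is an $F$-linear surjection $\beta:Q_Z\to E$ with kernel $Q_X^\perp$ such that
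\begin{equation}
\label{eq:beta}
c\cdot z=\Tr(\beta(c)\pi(z))\qquad\text{for all }c\in Q_Z,\ z\in\bigotimes_iQ_X^i.
\end{equation}
Likewise, there are $w_1,\dots,w_N\in E$ with $v(y)_j=\Tr(w_jy)$ for all $y\in E$. For any $c\in F^N$, define an $\bF_q$-linear map
\[
T_c:U\to E,\qquad T_c(x)=\sum_{j\in[N]}u(x)_j\,c_jw_j.
\]

\begin{lemma}
\label{lem:rank}
Every $c\in F^N$ satisfies $\rank_{\bF_q}T_c\leq|c|$. If $c\in Q_Z$, then $T_c(x)=\beta(c)x$ for all $x\in U$.
\end{lemma}
\begin{proof}
Each $u(x)_j$ lies in $\bF_q$, so the image of $T_c$ lies in the $\bF_q$-span of the $|c|$ elements $c_jw_j$ with $c_j\neq0$. This proves the first claim. If $c\in Q_Z$, then for every $y\in E$, equations~\eqref{eq:prodframe} and~\eqref{eq:beta} give
\[
\Tr(T_c(x)y)=\sum_jc_ju(x)_jv(y)_j=c\cdot(u(x)*v(y))=\Tr(\beta(c)xy).
\]
The second claim follows because the trace form is nondegenerate.
\end{proof}

\begin{proof}[Proof of the distance bound in Theorem~\ref{thm:main}]
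If $c\in Q_Z\setminus Q_X^\perp$, then $\beta(c)\neq0$. Since $E$ is a field, the map $T_c(x)=\beta(c)x$ is injective on $U$. So $|c|\geq\rank_{\bF_q}T_c=\Delta$.
\end{proof}

\begin{proof}[Proof of the decoding claim in Theorem~\ref{thm:main}]
Let $\tau=\lfloor(\Delta-1)/2\rfloor$, and suppose we are given $\partial e$ with $|e|\leq\tau$. Solve for any $e'$ with $\partial e'=\partial e$. Then $c=e'-e$ is a cycle. It suffices to find $\beta_0=\beta(c)$. For then we can solve for a cycle $c'$ with $\beta(c')=\beta_0$ and output $e'-c'=e+(c-c')$, where $c-c'$ is a boundary.

We can compute $T_{e'}$, and by Lemma~\ref{lem:rank},
\[
T_{e'}(x)=\beta_0x+T_e(x),\qquad\rank_{\bF_q}T_e\leq\tau.
\]
We look for polynomials $\Lambda(Y)=\sum_{j=0}^\tau\Lambda_jY^{q^j}$ and $M(Y)=\sum_{j=0}^\tau M_jY^{q^j}$ over $E$, not both zero, such that
\begin{equation}
\label{eq:WB}
\Lambda(T_{e'}(x))=M(x)\qquad\text{for all }x\in U.
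\end{equation}
Both sides are $\bF_q$-linear in $x$. So~\eqref{eq:WB} is a system of $\Delta$ homogeneous $E$-linear equations in the coefficients, one for each element of a basis of $U$.

A nonzero solution exists. The polynomial $\Lambda(Y)=\prod_{a\in\im T_e}(Y-a)$ has the required form, because $\im T_e$ is an $\bF_q$-subspace of dimension at most $\tau$. Together with $M(Y)=\Lambda(\beta_0Y)$, it satisfies~\eqref{eq:WB}.

Now let $(\Lambda,M)$ be any nonzero solution. The polynomial $M(Y)-\Lambda(\beta_0Y)$ has degree at most $q^\tau$. It vanishes on $\ker T_e$, which has at least $q^{\Delta-\tau}>q^\tau$ elements, so it is the zero polynomial. Thus $M_j=\Lambda_j\beta_0^{q^j}$ for all $j$, and some $\Lambda_j$ is nonzero. We recover $\beta_0$ as the unique $q^j$th root of $M_j/\Lambda_j$.

Every step is linear algebra or a power of the Frobenius map. Since $[E:F]=K\leq N$ and $\Delta\leq N$, the running time is $\poly(N,\log|F|)$.
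\end{proof}

\begin{remark}
\label{rem:coprime}
The coprimality assumptions cannot simply be dropped. If the code of a complex $\partial_1$ on $F^n$ is framed, then so is the code of $\partial_1^\top$. In the product of these two complexes, the $n\times n$ identity matrix is a cycle of weight $n$. It is not a boundary, since it pairs with $z\otimes z'$ to give $z\cdot z'$, for $z\in Q_X^1$ and $z'\in Q_Z^1$. So this product has distance at most $n=\sqrt N$.
\end{remark}

\begin{remark}
The distance proof uses only that $c$ satisfies~\eqref{eq:beta} with $\beta(c)\neq0$. This also holds for every nontrivial dressed logical operator of the subsystem product studied in~\cite{ZP20,GG25,BGV26}. So the subsystem product of the codes in Theorem~\ref{thm:RS} also has distance exactly $\prod_i(r_i+1)$.
\end{remark}

\section{Reducing the Alphabet Size and the Locality}

In this section, we apply Theorem~\ref{thm:main} to algebraic geometry codes, pass to binary alphabets, and then let $t$ grow.

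\subsection{Products of Algebraic Geometry Codes}

Let $\cX$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\bF_q$, with distinct rational points $x_1,\dots,x_n,O$. Write $\ev$ for evaluation at $x_1,\dots,x_n$, and $L(G)$ for the Riemann-Roch space of a divisor $G$. We use the following facts from~\cite[Chapters~1, 2 and~5]{Sti09}. The first two also hold after extending the constants to $F$.
\begin{enumerate}
\item[(F1)] $\dim L(G)\geq\deg G+1-g$, with equality if $\deg G\geq2g-1$. If $\deg G<0$, then $L(G)=0$.
\item[(F2)] There is a divisor $W$ of degree $n+2g-2$ avoiding the $x_j$ such that $\ev(L(G))^\perp=\ev(L(W-G))$ for every $G$ avoiding the $x_j$.
\item[(F3)] If $2g+1\leq q^{(m-1)/2}(\sqrt q-1)$, then $\cX$ has a point of degree exactly $m$ over $\bF_q$.
\end{enumerate}
When $q$ is a square, Garcia and Stichtenoth~\cite{GS95} give curves over $\bF_q$ with $g\to\infty$ and at least $(\sqrt q-1-o(1))g$ rational points.

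\begin{lemma}
\label{lem:AG}
Let $n=k+2r$ with $k,r\geq1$ and $r\geq2g$. Let $\theta$ be a point of $\cX$ of degree $m>r$ over $\bF_q$ and degree $k$ over $F$. Then there is an $(F(\theta),U)$-framed code of length $n$ over $F$, with $U\subseteq\bF_{q^m}$ and $\dim_{\bF_q}U\geq r+1-2g$.
\end{lemma}
\begin{proof}
Let $A$ be the space $L((r-g)O)$ taken over $\bF_q$. By (F1), $\dim A\geq r+1-2g$. The zero divisor of a nonzero $f\in A$ has degree at most $r-g<m$, so $f(\theta)\neq0$. Thus evaluation at $\theta$ maps $A$ isomorphically onto a subspace $U\subseteq\bF_{q^m}$. Define $u(f(\theta))=\ev(f)\in\bF_q^n$.

From now on we work over $F$. Let $P$ be the place given by $\theta$. It has degree $k$ and residue field $E=F(\theta)$, and it differs from $O$ and the $x_j$ because $m\geq2$. Let $G$ be any divisor of degree $r+k+g-1$ avoiding the $x_j$, and put
\[
C(G)=\ev(L(G)),\qquad C'(G)=\ev(L(G-P)).
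\]
Since $\deg G<n$, the map $\ev$ is injective on $L(G)$. By (F1), these codes have dimensions $r+k$ and $r$. We claim that they have an $(E,U)$-frame.

Let $\varpi$ be a local parameter at $P$, and let $a$ be the coefficient of $P$ in $G$. The map $\phi:L(G)\to E$ given by $\phi(h)=(\varpi^ah)(\theta)$ has kernel $L(G-P)$. The divisor $G_0=G-(r-g)O$ has degree $k+2g-1$, so (F1) gives
\[
\dim L(G_0)-\dim L(G_0-P)=(k+g)-g=k.
\]
Hence $\phi$ maps the subspace $L(G_0)\subseteq L(G)$ onto $E$. Choose an $F$-linear map $y\mapsto h_y\in L(G_0)$ with $\phi(h_y)=y$. Define $\pi(\ev(h))=\phi(h)$ and $v(y)=\ev(h_y)$. For $f\in A$, we have $fh_y\in L(G)$ and $\phi(fh_y)=f(\theta)y$. This proves the claim.

Finally, take $G=(r+k+g-1)O$ and $G^*=W-G+P$. The divisor $G^*$ also avoids the $x_j$ and has degree $r+k+g-1$. By (F2), the balanced code $Q_X=C(G)$, $Q_Z=C(G^*)$ has $Q_Z^\perp=C'(G)$ and $Q_X^\perp=C'(G^*)$. Applying the claim to $G$ and to $G^*$ shows that it is $(E,U)$-framed.
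\end{proof}

\begin{theorem}
\label{thm:AG}
Fix $t$ and $R_1,\dots,R_t\in(0,1)$, and let $b$ be the constant from Corollary~\ref{cor:rates}. Let $q$ be a power of $4$ such that
\[
\delta_i:=\frac{1-R_i}{2}-\frac{2}{\sqrt q-1}>0\qquad\text{for all }i\in[t].
\]
For infinitely many $n$, there are $t$ codes of length $n$ over $\bF_{q^b}$ whose homological product has length $N=n^t$, locality at most $tn$, dimension at least $(\prod_iR_i)N$, and distance at least $(\prod_i\delta_i-o(1))N$. Given the frames, it can be decoded up to half this bound in polynomial time.
\end{theorem}
\begin{proof}
Take a curve from~\cite{GS95}, and let $n$ be the largest odd integer below its number of rational points. Then $g\leq(1/(\sqrt q-1)+o(1))n$. Choose $b_i,k_i,r_i,m_i$ as in the proof of Corollary~\ref{cor:rates}. We have $r_i+1-2g\geq(\delta_i-o(1))n$, so $r_i\geq2g$ for large $n$. Since $m_i=\Omega(n)$ and $g=O(n)$, fact (F3) gives a point $\theta_i$ of degree $m_i$ over $\bF_q$. As in the proof of Theorem~\ref{thm:RS}, it has degree $k_i$ over $\bF_{q^b}$. Now apply Lemma~\ref{lem:AG} and Theorem~\ref{thm:main}.
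\end{proof}

Taking $q$ large gives the first part of Theorem~\ref{thm:introAG}. Here (F3) only asserts that the points $\theta_i$ exist, so we do not claim a deterministic polynomial-time construction of these codes.

\subsection{Products of Binary Codes}
\label{sec:binary}

Let $q=2^s$. The field $\bF_q$ has a basis over $\bF_2$ that is orthonormal for the trace form~\cite{SL80}. We use it to identify $\bF_q^n$ with $\bF_2^{sn}$. A complex $\partial$ over $\bF_q$ then becomes a binary complex $\overline\partial$, and orthonormality gives $\overline\partial^{\,\top}=\overline{\partial^\top}$. This \textbf{binary expansion} multiplies the length and dimension by $s$, multiplies the locality by at most $s$, and does not decrease the distance.

One could expand the codes of Theorem~\ref{thm:AG} after taking the product. The next lemma shows that we may instead expand the factors, and so obtain a homological product of binary codes.

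\begin{lemma}
\label{lem:binary}
Let $\partial_1,\dots,\partial_t$ be complexes whose codes satisfy the hypotheses of Theorem~\ref{thm:main} with $F=\bF_q$. Then the homological product of $\overline\partial_1,\dots,\overline\partial_t$ over $\bF_2$ has distance at least $\Delta$. Given the frames, it can be decoded from $\lfloor(\Delta-1)/2\rfloor$ errors in polynomial time.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Galois group of $\bF_q$ over $\bF_2$. For $\sigma\in\Gamma$, let $\sigma(\partial_i)$ be the entrywise conjugate of $\partial_i$. Extend $\sigma$ to an automorphism of $E_i$ and conjugate the frames by it. This shows that the code of $\sigma(\partial_i)$ is $(E_i,\sigma(U_i))$-framed. So for every $\vec\sigma\in\Gamma^t$, Theorem~\ref{thm:main} applies, with the same $\Delta$, to the product $\partial_{\vec\sigma}$ of $\sigma_1(\partial_1),\dots,\sigma_t(\partial_t)$.

By linear independence of field automorphisms, the map
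\[
\bF_q^{n_i}\otimes_{\bF_2}\bF_q\to\bigoplus_{\sigma\in\Gamma}\bF_q^{n_i},\qquad y\otimes a\mapsto(a\,\sigma(y))_{\sigma\in\Gamma}
\]
is an isomorphism. It carries $\overline\partial_i$ to $\bigoplus_\sigma\sigma(\partial_i)$. Let $\widehat\partial$ denote the binary product complex. Tensoring these isomorphisms shows that $\widehat\partial$, with scalars extended to $\bF_q$, is isomorphic to $\bigoplus_{\vec\sigma}\partial_{\vec\sigma}$. Write $c_{\vec\sigma}$ for the components of a binary vector $c$. Each component of a standard basis vector has weight $1$, so $|c_{\vec\sigma}|\leq|c|$.

A binary cycle $c$ that is not a boundary over $\bF_2$ is not a boundary over $\bF_q$ either. Hence some $c_{\vec\sigma}$ is a cycle that is not a boundary, and $|c|\geq|c_{\vec\sigma}|\geq\Delta$.

To decode an error $e$, run the decoder of Theorem~\ref{thm:main} on each of the $s^t$ components of the syndrome. Reassembling the outputs gives $e+\widehat\partial y$ for some vector $y$ over $\bF_q$. Now apply to every coordinate an $\bF_2$-linear map $\psi:\bF_q\to\bF_2$ with $\psi(1)=1$. The result is the binary vector $e+\widehat\partial\psi(y)$, as required. The same arguments apply to the transposed complexes.
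\end{proof}

\begin{corollary}
\label{cor:binary}
For every $t$, there are infinitely many $t$-fold homological products of binary codes with length $N$, locality at most $tN^{1/t}$, dimension at least $3^{-t}N$, and distance at least $(40^{-t}-o(1))N$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:binary} to the factors in Theorem~\ref{thm:AG} with $q=2^8$ and all $R_i=1/3$. Then $b=1$ and $\delta_i=1/3-2/15=1/5$. The binary factors have length $8n$ and rate at least $1/3$, so $N=(8n)^t$ and $\Delta\geq(5^{-t}-o(1))n^t=(40^{-t}-o(1))N$.
\end{proof}

By Lemma~\ref{lem:upper}, no $t$-fold product of long codes has relative distance above $2^{-t}+o(1)$. So the exponential dependence on $t$ is necessary.

\subsection{LDPC Codes of Almost Linear Distance}

We use the following form of quantum weight reduction, a technique introduced by Hastings (see~\cite{Has21}).

\begin{theorem}[Follows from~\cite{YBW26}]
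\label{thm:wr}
There is an explicit transformation from binary $[[n,k,d]]$ CSS codes of locality $w$ to binary $[[O(w^8n),k,\Omega(d)]]$ CSS codes in which every check has weight at most $6$ and every qubit lies in at most $6$ checks.
\end{theorem}

\begin{theorem}
\label{thm:LDPC}
There are explicit infinite families of binary CSS codes of length $N$ with
\begin{enumerate}
\item locality $O(\log^2N)$, and dimension and distance at least $N^{1-O(1/\log\log N)}$;
\item locality at most $6$, and dimension and distance at least $N/2^{O(\sqrt{\log N})}$.
\end{enumerate}
The first family uses no weight reduction.
\end{theorem}
\begin{proof}
Let $k_1<\dots<k_t$ be primes, and put $K=\prod_ik_i$. Apply Theorem~\ref{thm:RS} with $b_i=1$, $r_i=k_i-1$, $n_i=3k_i-2$, and $q=2^s$ for $s=\lceil\log_2(3k_t)\rceil$. The product has length at most $3^tK$, and its dimension and distance both equal $K$. Its binary expansion has
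\begin{equation}
\label{eq:params}
\text{length}\leq s3^tK,\qquad\text{dimension and distance}\geq K,\qquad\text{locality}\leq3stk_t.
\end{equation}

For the first family, use the first $t$ primes. Then $k_t=O(t\log t)$, $s=O(\log t)$, and $\log K=\Theta(t\log t)$. So the length $N$ satisfies $\log N=\Theta(t\log t)$. By~\eqref{eq:params}, $N/K\leq2^{O(t)}=N^{O(1/\log\log N)}$, and the locality is $O(t^2\log^2t)=O(\log^2N)$.

For the second family, use $t$ primes between $2^t$ and $2^{t+1}$, which exist for all large $t$. Then $K\geq2^{t^2}$, and the locality in~\eqref{eq:params} is $2^{O(t)}$. Theorem~\ref{thm:wr} gives a code of length $N\leq2^{O(t)}K$, with dimension at least $K$ and distance $\Omega(K)$. Finally, $N\geq K\geq2^{t^2}$ gives $t\leq\sqrt{\log_2N}$.
\end{proof}

\section{Conclusion}

We have shown that homological products can multiply distances exactly, as classical tensor products do, and that they can then be decoded up to half the distance. The factors need no randomness, group symmetry or expansion.

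Our method does not address local testability. The soundness bound of~\cite{GG24} applies to products of two codes, and it would be interesting to know whether the products in Theorem~\ref{thm:RS} have constant soundness for $t\geq3$. We also do not know whether factors of rate below $1/3$ can attain the optimal distance over fields of linear size, or whether binary products can approach the product of the Gilbert-Varshamov distances.

\end{document}
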